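\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bb}[1]{\mathbf{#1}}

\begin{document}
\title{The MAC with Action-Dependent States:\\ A Short Proof without Random Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dikstein, Permuter and Shamai determined the capacity region of a multiple-access channel (MAC) in which two encoders share one message, while one of them also has a private message, acts on the channel states, and sees these states non-causally. We give a short, elementary proof of their theorem. The code is built deterministically, one message pair at a time. Each pair receives a set of unused outputs that maximizes the probability with which the informed encoder can hit it, minus a charge per element. Two comparisons show that this set is small and is hit with high probability. This replaces the random codebook, the bins and the covering lemma, as well as the Poisson process used in later treatments of non-causal state information. Both converse bounds follow from one telescoping sum. Apart from basic properties of entropy, the proof needs only the weak law of large numbers and Fano's inequality. It also gives a vanishing maximal probability of error and a smaller auxiliary alphabet.
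\end{abstract}

\section{Introduction}
An encoder that knows the states of a channel in advance can adapt its input to them. In an action-dependent channel it can do more, since it first chooses actions that influence which states occur. Coding theorems for such channels usually match a random auxiliary codeword to the state sequence, and then show that the receiver can recognize this codeword. Much of the proof is spent on the dependence that the matching creates between the codebook and the states.

In this paper we show that the auxiliary codebook can be dispensed with. We treat the Action-MAC of Dikstein, Permuter and Shamai \cite{DPS}. Its uninformed encoder knows a common message. Its informed encoder knows that message and a private one, selects the actions, and observes all the resulting states before it transmits. The main theorem of \cite{DPS} is a single-letter formula for the capacity region over finite alphabets.

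The point-to-point problem with non-causal states was solved by Gel'fand and Pinsker \cite{GP}. Somekh-Baruch, Shamai and Verd\'u \cite{SSV} added the uninformed encoder, and Weissman \cite{Weissman} introduced actions. The proof in \cite{DPS}, which unites these models, uses a three-layer random codebook with bins. It handles five error events by strong typicality, the covering lemma and the Markov lemma. Its converse applies the Csisz\'ar sum identity separately to each rate bound, and then the support lemma.

Shorter achievability proofs have since been found for the Gel'fand--Pinsker channel. Yassaee, Aref and Gohari \cite{YAG} keep the random subcodebooks, and analyze a stochastic encoder and decoder by Jensen's inequality. Li and El Gamal \cite{LE} reduce the problem to Shannon's coding theorem through their strong functional representation lemma. The shortest argument known to us is that of Li and Anantharam \cite{LA}, extended to general networks by Liu and Li \cite{LL}. There the encoder and decoder each select a point of a shared Poisson process. The Poisson matching lemma, which needs its own proof, bounds the probability that they disagree, and a good realization of the process is then fixed.

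In the present work, the place of these lemmas is taken by the choice of a maximizer in a finite family of sets (Lemma~\ref{lem:set}). We compare the maximizer with the empty set and with its own enlargements, and this proves the lemma in a few lines. There is no code ensemble, no auxiliary sequence is selected or decoded, and the decoding sets are disjoint by construction. Hence no competing codewords have to be analyzed. To our knowledge, this lemma and its use for channels with states are new.

The other ideas are borrowed. Adding disjoint decoding sets one at a time is Feinstein's method \cite{Feinstein}, developed for multi-user problems in \cite{CK}. Comparing marginal gains with a fractional solution is familiar from the analysis of greedy algorithms \cite{NWF}, and Barman and Fawzi \cite{BF} apply it to sets of codewords for channels without states. Tyagi and Narayan \cite{TN} bound the sizes of Gel'fand--Pinsker decoding sets from below to obtain a strong converse. Our converse is a shorter arrangement of standard tools: the auxiliary variable of \cite{GP}, the telescoping form of the Csisz\'ar sum identity \cite{CK,Kramer}, and Carath\'eodory's argument.

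Section~\ref{sec:def} fixes the model, and Section~\ref{sec:main} states the theorem. Achievability is proved in Section~\ref{sec:ach}. The converse, including the cardinality bound, is proved in Section~\ref{sec:conv}. Section~\ref{sec:end} contains closing remarks.

\section{Notation and Problem Definition}\label{sec:def}
All alphabets are finite, rates are nonnegative, and logarithms are to base $2$. We write $x_i^j=(x_i,\dots,x_j)$, which is empty if $j<i$, and $x^j=x_1^j$. In Section~\ref{sec:ach}, sequences of length $n$ are set in boldface. We condition only on values of positive probability.

The Action-MAC is specified by a state kernel $P_{S|A}$ from $\mathcal A$ to $\mathcal S$ and a channel $W=P_{Y|X_1,X_2,S}$ from $\mathcal X_1\times\mathcal X_2\times\mathcal S$ to $\mathcal Y$.

\begin{definition}
A code of length $n$ and rates $(R_1,R_2)$ has message sets $\mathcal M_j=\{1,\dots,\lceil 2^{nR_j}\rceil\}$, $j=1,2$, encoders $f_1,f_A,f_2$, and a decoder $g:\mathcal Y^n\to\mathcal M_1\times\mathcal M_2$. The pair $M=(M_1,M_2)$ is uniform on $\mathcal M_1\times\mathcal M_2$, and
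\[
X_1^n=f_1(M_1),\qquad A^n=f_A(M),\qquad X_2^n=f_2(M,S^n).
\]
Given $M$, the states have law $\prod_i P_{S|A}(s_i|A_i)$. Given $(M,S^n)$, the outputs have law $\prod_i W(y_i|X_{1,i},X_{2,i},S_i)$.
\end{definition}

The average probability of error is $\Pr\{g(Y^n)\ne M\}$, and the maximal one is $\max_m\Pr\{g(Y^n)\ne m\mid M=m\}$. We call $(R_1,R_2)$ achievable if there are codes of these rates whose average probability of error tends to zero as $n\to\infty$. The achievable pairs and their limits form the capacity region.

\section{Capacity Results for the Action-MAC}\label{sec:main}
\subsection{Capacity Region}
The result to be proved is \cite[Theorem 1]{DPS}.

\begin{theorem}[Dikstein, Permuter and Shamai]\label{thm:main}
Let $\mathcal R$ be the set of rate pairs for which
\begin{equation}\label{eq:region}
\begin{aligned}
R_2&\le I(U;Y|X_1)-I(U;S|A,X_1),\\
R_1+R_2&\le I(X_1,U;Y)-I(X_1,U;S|A)
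\end{aligned}
\end{equation}
hold under some law
\begin{equation}\label{eq:law}
P_{X_1}P_{A|X_1}P_{S|A}P_{U|S,A,X_1}P_{X_2|X_1,S,U}P_{Y|X_1,X_2,S}
\end{equation}
with $|\mathcal U|\le|\mathcal A||\mathcal S||\mathcal X_1||\mathcal X_2|+1$. Then the capacity region of the Action-MAC equals the closure of $\mathcal R$.
\end{theorem}

The proof will also show that the region is the same under the maximal probability of error, and that $|\mathcal U|\le|\mathcal A||\mathcal S||\mathcal X_2|$ suffices. Both directions use the following form of the bounds.

\begin{lemma}\label{lem:K}
For a law of the form (\ref{eq:law}), put
\begin{equation}\label{eq:K}
K=H(Y|X_1,U)+I(U;S|A,X_1).
\end{equation}
Then (\ref{eq:region}) is equivalent to
\begin{equation}\label{eq:pack}
R_2+K\le H(Y|X_1),\qquad R_1+R_2+K\le H(Y).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Since $I(X_1;S|A)=0$, the two subtracted terms in (\ref{eq:region}) are equal. Now write $I(U;Y|X_1)=H(Y|X_1)-H(Y|X_1,U)$ and $I(X_1,U;Y)=H(Y)-H(Y|X_1,U)$.
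\end{IEEEproof}

We read (\ref{eq:pack}) as a packing condition. Each message pair occupies about $2^{nK}$ output sequences. The pairs with a given common message must fit into about $2^{nH(Y|X_1)}$ sequences, and all pairs together into about $2^{nH(Y)}$.

\subsection{Special Cases}
Taking $|\mathcal X_1|=1$ gives the non-causal capacity theorem of \cite{Weissman}, taking $|\mathcal A|=1$ gives that of \cite{SSV}, and taking both gives the Gel'fand--Pinsker theorem. None of these results is used below.

\section{Proof of Achievability}\label{sec:ach}
The idea is to design the decoding set first. Once a message pair has its set, the informed encoder simply looks at the states and sends the input most likely to hit it. The next lemma finds one small set that works on average over the states. It concerns a single use of an arbitrary channel $V$.

\begin{lemma}\label{lem:set}
Let $(S,U,X,Y)$ have law $p(s,u,x)V(y|x,s)$. For a set $B$ of outputs, define
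\[
c_B(s)=\max_x V(B|x,s),\qquad \varphi(B)=\sum_s p(s)\,c_B(s).
\]
Let $\alpha,\beta,L>0$, and for each $u$ let $B_u$ be a set of at most $\beta$ outputs. Then some $B\subseteq\bigcup_uB_u$ satisfies $|B|\le L$ and
\begin{equation}\label{eq:set}
\varphi(B)\ge\Pr\{Y\in B_U,\ p(S|U)\le\alpha p(S)\}-\alpha\beta/L.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose $B\subseteq\bigcup_uB_u$ to maximize $\varphi(B)-|B|/L$. Comparison with the empty set gives $|B|\le L\varphi(B)\le L$. Comparison with $B\cup B_u$ gives, for each $u$,
\[
\sum_s p(s)\,d_u(s)\le\beta/L,\qquad\text{where } d_u(s)=c_{B\cup B_u}(s)-c_B(s)\ge0.
\]
An average over $x$ is at most the maximum, so $\Pr\{Y\in B_u\mid s,u\}\le c_B(s)+d_u(s)$. Multiply this by $p(s,u)$ and sum over the pairs with $p(s,u)\le\alpha p(u)p(s)$. The probability in (\ref{eq:set}) is then at most
\[
\varphi(B)+\alpha\sum_up(u)\sum_sp(s)\,d_u(s)\le\varphi(B)+\alpha\beta/L,
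\]
as required.
\end{IEEEproof}

\begin{IEEEproof}[Proof of achievability in Theorem~\ref{thm:main}]
Fix a law (\ref{eq:law}), rates satisfying (\ref{eq:pack}), and $\delta>0$. We build a code with $N_j=\lceil2^{n(R_j-5\delta)}\rceil$ messages in $\mathcal M_j$, that is, with rates $\max\{R_j-5\delta,0\}$. Put
\[
\eta=2^{-n\delta},\quad \alpha=2^{n(I(U;S|A,X_1)+\delta)},\quad \beta=2^{n(H(Y|X_1,U)+\delta)},\quad L=\alpha\beta/\eta=2^{n(K+3\delta)}.
\]
In this proof, $p$ and $\Pr$ refer to $n$ independent copies $(\bb X_1,\bb A,\bb S,\bb U,\bb X_2,\bb Y)$ of the law (\ref{eq:law}), and do not depend on the code. Define the sets and the event
\begin{align*}
T(\bb x_1)&=\big\{\bb y:\ p(\bb y)\le2^{-n(H(Y)-\delta)},\ \ p(\bb y|\bb x_1)\le2^{-n(H(Y|X_1)-\delta)}\big\},\\
G&=\big\{\bb Y\in T(\bb X_1),\ \ p(\bb Y|\bb X_1,\bb U)\ge1/\beta,\ \ p(\bb S|\bb X_1,\bb A,\bb U)\le\alpha\,p(\bb S|\bb X_1,\bb A)\big\}.
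\end{align*}
Taking logarithms in these four inequalities and applying the weak law of large numbers gives $\Pr(G)\to1$.

{\it Code Construction}: We go through the pairs $m=(m_1,m_2)$ in lexicographic order. Each receives a decoding set $D_m\subseteq T(f_1(m_1))$ with $|D_m|\le L$, disjoint from all earlier ones.

\begin{enumerate}
\item On reaching a new value of $m_1$, let $D$ be the union of the decoding sets with smaller first index. By (\ref{eq:pack}), together with $N_1-1\le2^{n(R_1-5\delta)}$ and $N_2\le2\cdot2^{nR_2}$,
\[
\Pr\{\bb Y\in D\}\le(N_1-1)N_2\,L\,2^{-n(H(Y)-\delta)}\le2\eta.
\]
Hence some $\bb x_1$ satisfies $\Pr\{G,\ \bb Y\notin D\mid\bb x_1\}\ge\Pr(G)-2\eta$. Set $f_1(m_1)=\bb x_1$.

\item On reaching $m=(m_1,m_2)$, let $D'$ be the union of the earlier decoding sets with the same $m_1$. They all lie in $T(\bb x_1)$, so (\ref{eq:pack}) gives
\[
\Pr\{\bb Y\in D'\mid\bb x_1\}\le(N_2-1)\,L\,2^{-n(H(Y|X_1)-\delta)}\le\eta.
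\]
Hence some $\bb a$ satisfies
\begin{equation}\label{eq:free}
\Pr\{G,\ \bb Y\notin D\cup D'\mid\bb x_1,\bb a\}\ge\Pr(G)-3\eta.
\end{equation}
Set $f_A(m)=\bb a$.

\item Apply Lemma~\ref{lem:set} to the law of $(\bb S,\bb U,\bb X_2,\bb Y)$ given $(\bb x_1,\bb a)$, with the product channel $V(\bb y|\bb x_2,\bb s)=W^n(\bb y|\bb x_1,\bb x_2,\bb s)$ and the sets
\[
B_{\bb u}=\{\bb y\in T(\bb x_1)\setminus(D\cup D'):\ p(\bb y|\bb x_1,\bb u)\ge1/\beta\},
\]
each of which has at most $\beta$ elements. Let $D_m$ be the resulting set. It lies in $T(\bb x_1)\setminus(D\cup D')$ and has at most $L$ elements, so the construction can continue.
\end{enumerate}

{\it Encoding}: Let $f_2(m,\bb s)$ be an input $\bb x_2$ that maximizes $W^n(D_m|f_1(m_1),\bb x_2,\bb s)$.

{\it Decoding}: Let $g=m$ on $D_m$, and define $g$ arbitrarily outside the decoding sets.

{\bf Analysis of the probability of error:} By (\ref{eq:law}), $p(\bb s|\bb x_1,\bb a)=\prod_iP_{S|A}(s_i|a_i)$, which is the actual law of the states when $m$ is sent. So the output falls in $D_m$ with probability exactly $\varphi(D_m)$, with $\varphi$ as in step 3. In that step, the probability in (\ref{eq:set}) is the left side of (\ref{eq:free}), and $\alpha\beta/L=\eta$. Every message pair is therefore decoded correctly with probability at least $\Pr(G)-4\eta$, which tends to $1$. Letting $\delta\to0$ shows that $(R_1,R_2)$ is in the capacity region.
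\end{IEEEproof}

\section{Proof of Converse}\label{sec:conv}
Above, each message pair was given about $2^{nK}$ outputs. We now show that every code satisfies $H(Y^n|M)=nK$ for a suitable law (\ref{eq:law}). Both rate bounds follow from this identity.

\begin{IEEEproof}[Proof of the converse in Theorem~\ref{thm:main}]
For a code of length $n$, put
\[
r_1=\tfrac1nI(M_1;Y^n),\qquad r_2=\tfrac1nI(M_2;Y^n|M_1).
\]
Along codes of rates $(R_1,R_2)$ with vanishing average probability of error, Fano's inequality gives $H(M|Y^n)=o(n)$, and so $(r_1,r_2)\to(R_1,R_2)$. It is thus enough to prove that $(r_1,r_2)\in\mathcal R$ for every code.

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of $(M,S^n,Y^n)$. Define
\[
U_i=(M,Y^{i-1},S_{i+1}^n),\qquad U=(Q,U_Q),\qquad (X_1,A,S,X_2,Y)=(X_{1,Q},A_Q,S_Q,X_{2,Q},Y_Q).
\]
These variables meet the three requirements of (\ref{eq:law}):
\begin{itemize}
\item Given $(Q,M)$, which determines $(X_1,A)$, the state $S$ has law $P_{S|A}(\cdot|A)$.
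\item Since $U$ determines $A$, we have $P_{X_2|X_1,A,S,U}=P_{X_2|X_1,S,U}$.
\item Given $(Q,M,S^n,Y^{Q-1})$, which determines $(X_1,A,S,U,X_2)$, the output $Y$ has law $W(\cdot|X_1,X_2,S)$.
\end{itemize}

Now exchange states for outputs one coordinate at a time. With $h_i=H(Y^i,S_{i+1}^n|M)$ for $0\le i\le n$,
\begin{align*}
H(Y^n|M)&=H(S^n|M)+\sum_{i=1}^n(h_i-h_{i-1})\\
&\stackrel{(a)}{=}H(S^n|M)+\sum_{i=1}^n\big[H(Y_i|U_i)-H(S_i|U_i)\big]\\
&\stackrel{(b)}{=}n\big[H(S|A)+H(Y|U)-H(S|U)\big]\\
&\stackrel{(c)}{=}nK,
\end{align*}
where\\
$(a)$ is the chain rule, the term $H(Y^{i-1},S_{i+1}^n|M)$ being common to $h_i$ and $h_{i-1}$,\\
$(b)$ uses the definition of $U$ and the product law of $S^n$ given $M$,\\
$(c)$ holds because $U$ determines $(X_1,A)$ and $H(S|A)=H(S|A,X_1)$.

Since $X_1^n$ is a function of $M_1$ and conditioning does not increase entropy,
\begin{align*}
n(r_2+K)&=H(Y^n|M_1)\le\sum_iH(Y_i|X_{1,i})\le nH(Y|X_1),\\
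n(r_1+r_2+K)&=H(Y^n)\le\sum_iH(Y_i)\le nH(Y).
\end{align*}
Thus $(r_1,r_2)$ satisfies (\ref{eq:pack}).

It remains to shrink the alphabet of $U$. Keep $P(x_1)$ and the conditional laws $P(a,s,x_2,y|x_1,u)$. For each $x_1$, replace $P(u|x_1)$ on its support by weights $w(u)\ge0$ such that
\begin{equation}\label{eq:lp}
\sum_uw(u)P(a,s,x_2|x_1,u)=P(a,s,x_2|x_1)\qquad\text{for all }a,s,x_2.
\end{equation}
These equations force $\sum_uw(u)=1$ and hold for the original weights, so they define a nonempty bounded polytope. They preserve the law of $(X_1,A,S,X_2)$, and with it the first three factors of (\ref{eq:law}). The last two factors are preserved because the laws given $(x_1,u)$ are unchanged. So the new law has the form (\ref{eq:law}), with the same $H(Y)$, $H(Y|X_1)$ and $H(S|A)$.

The quantity $K-H(S|A)=H(Y|X_1,U)-H(S|A,X_1,U)$ is linear in the weights. For each $x_1$ we may therefore move $w$ to a vertex of the polytope without increasing $K$, and (\ref{eq:pack}) still holds. A vertex has at most $|\mathcal A||\mathcal S||\mathcal X_2|$ nonzero weights. Otherwise the homogeneous form of (\ref{eq:lp}) would have a nonzero solution $z$ supported on them, and $w\pm\epsilon z$ would both be feasible for small $\epsilon>0$.

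Finally, number the surviving values of $u$ as $1,2,\dots$, separately for each $x_1$. This affects neither $K$ nor the form (\ref{eq:law}), since $U$ occurs in them only together with $X_1$. Now $|\mathcal U|\le|\mathcal A||\mathcal S||\mathcal X_2|$, and Lemma~\ref{lem:K} gives $(r_1,r_2)\in\mathcal R$.
\end{IEEEproof}

\section{Conclusions}\label{sec:end}
Both halves of the capacity theorem for the Action-MAC concern one number, the exponent $K$ of the output space occupied by a message pair. Lemma~\ref{lem:set} supplies decoding sets of this size, a greedy procedure packs them, and a telescoping sum identifies $nK$ with $H(Y^n|M)$ for an arbitrary code. In the construction, the common codeword and the action sequence each cost one averaging step, and non-causal state information enters only through the maximum that defines $c_B(s)$. Like Feinstein's, the construction proves existence and is not computationally efficient. The Gaussian and duality results of \cite{DPS} are separate from its main theorem and have not been revisited here.

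\begin{thebibliography}{99}

\bibitem{DPS}
L.~Dikstein, H.~H. Permuter, and S.~Shamai (Shitz), ``MAC with action-dependent state information at one encoder,'' arXiv:1212.4626, 2012.

\bibitem{GP}
S.~I. Gel'fand and M.~S. Pinsker, ``Coding for channel with random parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, pp.~19--31, 1980.

\bibitem{SSV}
A.~Somekh-Baruch, S.~Shamai (Shitz), and S.~Verd\'u, ``Cooperative multiple-access encoding with states available at one transmitter,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, 2008.

\bibitem{Weissman}
T.~Weissman, ``Capacity of channels with action-dependent states,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~11, 2010.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``A technique for deriving one-shot achievability results in network information theory,'' arXiv:1303.0696, 2013.

\bibitem{LE}
C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications to coding theorems,'' arXiv:1701.02827, 2017.

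\bibitem{LA}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the Poisson matching lemma,'' arXiv:1812.03616, 2018.

\bibitem{LL}
Y.~Liu and C.~T. Li, ``One-shot coding over general noisy networks,'' arXiv:2402.06021, 2024.

\bibitem{Feinstein}
A.~Feinstein, ``A new basic theorem of information theory,'' \emph{Trans. IRE Prof. Group Inf. Theory}, vol.~4, pp.~2--22, 1954.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}. Academic Press, 1981.

\bibitem{NWF}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher, ``An analysis of approximations for maximizing submodular set functions---I,'' \emph{Math. Program.}, vol.~14, pp.~265--294, 1978.

\bibitem{BF}
S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,'' arXiv:1508.04095, 2015.

\bibitem{TN}
H.~Tyagi and P.~Narayan, ``The Gelfand-Pinsker channel: Strong converse and upper bound for the reliability function,'' arXiv:0910.0653, 2009.

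\bibitem{Kramer}
G.~Kramer, ``Teaching IT: An identity for the Gelfand-Pinsker converse,'' \emph{IEEE Inf. Theory Soc. Newsletter}, vol.~61, no.~4, 2011.

\end{thebibliography}
\end{document}
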